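\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem 3.2}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ed}{\operatorname{e-dim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the Hurewicz theorem]
{A short proof of the Hurewicz theorem for extension dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodsky and Chigogidze estimated the extension dimension of a $k$-space
admitting a closed mapping onto a paracompact $C$-space. We give a short
proof of their theorem which uses only textbook topology and does not need
the $k$-space hypothesis. We also show that an extensor assumption implicit
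in the original argument cannot be omitted, and we weaken it to a necessary
condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a theorem of Hurewicz, a mapping $f\colon X\to Y$ between compacta cannot
lower dimension by more than the dimension of its fibers:
\[ \dim X\le \dim Y+\sup_{y\in Y}\dim f^{-1}(y). \]
Analogues for extension dimension were found in \cite{DRS}, \cite{ChV}
and~\cite{BCK}. This note concerns the one due to Brodsky and
Chigogidze~\cite[Theorem~3.1]{BC}. We prove it without their requirement
that $X$ be a $k$-space.

\begin{main}
Let $M$ be a finite $CW$-complex, $Y$ a paracompact $C$-space with
$\ed Y\le[M]$, and $f\colon X\to Y$ a closed surjection. Let $L$ be a
$CW$-complex such that $\ed(Z\times f^{-1}(y))\le[L]$ whenever $y\in Y$ and
$Z$ is a compactum with $\ed Z\le[M]$. Assume, as in~\cite{BC}, that for
these compacta
\begin{equation}\tag{$*$}
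\text{the cone over $L$ is an absolute extensor for $Z\times X$.}
\end{equation}
Then $\ed X\le[L]$.
\end{main}

We write $K\in AE(S)$, and call $K$ an absolute extensor for $S$, if all
mappings from closed subsets of $S$ to $K$ extend over $S$. If they extend
over neighborhoods of their domains, we write $K\in ANE(S)$. The inequality
$\ed S\le[L]$ for Dranishnikov's extension dimension~\cite{D} means that
$L\in AE(S)$.

Condition $(*)$ is automatic when $X$ is metrizable or compact Hausdorff.
It is not displayed in the statement in~\cite{BC}, but it is used in the
last step of the proof there, and its counterpart is explicit in
\cite[Theorem~2.4]{ChV}. In the supplementary Section~\ref{S:cone} we show
that the statement is false, even for $k$-spaces, if $(*)$ is simply deleted.
We also show that $(*)$ can be replaced by the condition $L\in ANE(X)$, which
is a consequence of the conclusion. Thus the statement printed in~\cite{BC}
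is obtained in every case in which it is true.

The original proof, the only one known to us, builds filtrations by compacta
of extension dimension $\le[M]$. To maintain this bound it invokes, at each
stage, the existence of absolute extensors in dimension $[M]$ \cite{Ch97} and
multiplies the target by another Hilbert cube. Consecutive stages are then
matched by star refinements. We control the dimension of just one compactum,
which is defined by a formula in Lemma~\ref{lemZ}. The sets in our induction
are finite unions of its continuous images, and their dimension plays no
role. The induction then reduces to the elementary Theorem~\ref{thmsel}.
Moreover, we use pointwise convergence in place of the compact-open topology,
which removes both the Ascoli theorem and the $k$-space hypothesis.

Several ideas come from earlier work. The reduction to a selection problem in
a space of mappings into a cone is due to Chigogidze and Valov~\cite{ChV}.
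The first half of the proof of Theorem~\ref{thmsel} uses locally finite closed
covers as in Gutev's treatment~\cite[Section~4]{G} of Uspenskij's selection
theorem~\cite{U}, and the second half follows \cite[Theorem~2.8]{BC}.
The enlargement of a compactum by means of an invertible mapping, used in
Lemma~\ref{lemmain}, appears in Karasev and Valov
\cite[Theorem~2.1, $(3)\Rightarrow(4)$]{KV}. The statement of Lemma~\ref{lemZ}
is also known \cite{Ch00},~\cite{KV}. In~\cite{KV} it is derived from the
Stone--\v Cech compactification and the factorization theorem of~\cite{LRS}.
Our direct proof compresses into one step the familiar inverse limit method of
solving one extension problem at a time.

We end with terminology. Mappings are continuous, complexes are nonempty,
compacta are metrizable, and paracompact spaces are Hausdorff. The Hilbert
cube is denoted by $Q$. Recall that a Hausdorff continuous image of a
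compactum is a compactum, and that the projection of a product along a compact
factor is closed.

\begin{defin}
A space $Y$ is a {\it $C$-space} if, given open covers
$\omega_0,\omega_1,\dots$ of $Y$, one can cover $Y$ by disjoint open families
$\sigma_0,\sigma_1,\dots$ with $\sigma_n$ refining $\omega_n$.
\end{defin}

When $Y$ is paracompact, we may shrink $\bigcup_n\sigma_n$ to a locally finite
closed cover. This is the form in which the definition will be used.

\begin{defin}[\cite{BC}]
A pair of spaces $P\subset\wh P$ is {\it $Y$-connected} if each mapping from
a closed subset of $Y$ to $P$ has an extension $Y\to\wh P$.
\end{defin}

\section{Lifting and selection theorems}\label{S:sel}

The finiteness of $M$ is needed only in the following lemma.

\begin{lem}\label{lemZ}
For every finite $CW$-complex $M$ there are a compactum $Z$ with
$\ed Z\le[M]$ and a surjection $\pi\colon Z\to Q$ such that every mapping
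$\alpha\colon Y\to Q$ with $\ed Y\le[M]$ has a lifting
$\wt\alpha\colon Y\to Z$, $\pi\circ\wt\alpha=\alpha$.
\end{lem}

\begin{proof}
Embed $M$ in some $\mathbb R^d$, and fix an open set $N\supset M$ with a
retraction $r\colon\overline N\to M$. Let $T=Q\times M\times M\times\cdots$,
with points $t=(t_0,t_1,t_2,\dots)$. By the Stone--Weierstrass theorem,
$C(T,\mathbb R^d)$ contains a uniformly dense sequence $u_1,u_2,\dots$ of
mappings, each depending on finitely many coordinates. Inserting zero mappings
into the sequence, we arrange that $u_i$ depends only on $t_0,\dots,t_{i-1}$.
Put
\[ Z=\{t\in T\mid t_i=r(u_i(t))\text{ for every $i\ge1$ with }u_i(t)\in N\},
   \qquad \pi(t)=t_0. \]
Since $N$ is open, $Z$ is closed in $T$.

Let $B\subset Z$ be closed and let $\beta\colon B\to M$ be a mapping. By the
Tietze theorem and density, some $u_i$ is so close to $\beta$ on $B$ that all
segments $[\beta(t),u_i(t)]$, $t\in B$, lie in $N$. Applying $r$ to these
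segments, we get a homotopy in $M$ from $\beta$ to the coordinate mapping
$t\mapsto t_i$. The latter is defined on all of $Z$, so $\beta$ extends over
$Z$ by Borsuk's homotopy extension theorem. Thus $\ed Z\le[M]$.

To lift $\alpha_0=\alpha$, define $\alpha_i\colon Y\to M$ for $i\ge1$
recursively: put $w_i=u_i(\alpha_0,\dots,\alpha_{i-1})$ and let $\alpha_i$
extend $r\circ w_i$ from the closed set $w_i^{-1}(\overline N)$. Then
$\wt\alpha=(\alpha_0,\alpha_1,\dots)$ takes values in $Z$ and lifts $\alpha$.
Taking $Y$ to be a point shows that $\pi$ is onto.
\end{proof}

The next theorem is the only place where property $C$ is used.

\begin{thm}\label{thmsel}
Let $Y$ be a paracompact $C$-space. Suppose that to each $y\in Y$ there is
assigned a collection $\cF(y)$ of subsets of a space $E$ so that
\begin{itemize}
\item[(a)] $\cF(y)$ contains $\emptyset$ and is closed under finite unions;
\item[(b)] the set $\{y\in Y\mid P\in\cF(y)\}$ is open for every $P\subset E$;
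\item[(c)] for every $P\in\cF(y)$ there is a $Y$-connected pair
$P\subset\wh P$ with $\wh P\in\cF(y)$.
\end{itemize}
Then there is a mapping $\varphi\colon Y\to E$ which, for each $y\in Y$, sends
some neighborhood of $y$ into a member of $\cF(y)$.
\end{thm}

\begin{proof}
Starting with $P_0(y)=\emptyset$, we define sets $P_n(y)\in\cF(y)$ such that,
for each $p\in Y$,
\begin{equation}\label{usc}
P_n(y)\subset P_n(p)\quad\text{for all $y$ in a neighborhood of $p$.}
\end{equation}
Given $P_n$, enlarge each $P_n(p)$ to $\wh P_n(p)\in\cF(p)$ as in (c).
By \eqref{usc}, (b) and paracompactness, there is a locally finite cover
$\omega_n=\{V_{n,p}\}_{p\in Y}$ of $Y$ by open, possibly empty, sets such that
\[ P_n(y)\subset P_n(p)\quad\text{and}\quad\wh P_n(p)\in\cF(y)
   \qquad\text{for all } y\in\overline{V_{n,p}}. \]
Put
\[ P_{n+1}(y)=\bigcup\{\wh P_n(p)\mid y\in\overline{V_{n,p}}\}. \]
This set contains $P_n(y)$, and it belongs to $\cF(y)$ by (a). By local
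finiteness, each point has a neighborhood missing all the sets
$\overline{V_{n,p}}$ which do not contain that point. Hence $P_{n+1}$
satisfies~\eqref{usc}.

Now take a locally finite closed cover $\bigcup_n\sigma_n$ of $Y$ in which
$\sigma_n$ is disjoint and refines $\omega_n$. Let $Y_n$ be the union of all
members of the families $\sigma_i$ with $i<n$, so that $Y_0=\emptyset$.
We define $\varphi$ on the closed sets $Y_n$ by induction, keeping
$\varphi(y)\in P_n(y)$ for $y\in Y_n$. For $D\in\sigma_n$ choose $p$ with
$D\subset V_{n,p}$. Then $\varphi(D\cap Y_n)\subset P_n(p)$, so
$\varphi|_{D\cap Y_n}$ extends to a mapping $D\to\wh P_n(p)$. Moreover,
$\wh P_n(p)\subset P_{n+1}(y)$ for all $y\in D$. Since $\sigma_n$ is a disjoint
locally finite closed family, these extensions define $\varphi$ on $Y_{n+1}$
as required.

Every $y\in Y$ is an interior point of some $Y_n$. Therefore $\varphi$ is
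continuous, and by~\eqref{usc} it sends a neighborhood of $y$ into $P_n(y)$.
\end{proof}

\section{Hurewicz theorem}\label{S:Hur}

The following lemma will be applied to the cone $K$ over $L$ and the
complement $\Omega$ of its vertex.

\begin{lem}\label{lemmain}
Let $M$ and $\pi\colon Z\to Q$ be as in Lemma~\ref{lemZ}, and let
$f\colon X\to Y$ be a closed mapping onto a paracompact $C$-space with
$\ed Y\le[M]$. Let $\Omega$ be an open subset of a Hausdorff space $K$.
Suppose that
\begin{itemize}
\item[(i)] $\Omega\in AE(Z\times f^{-1}(y))$ for every $y\in Y$;
\item[(ii)] for closed sets $B\subset Z$ and $D\subset X$, every mapping
$(B\times X)\cup(Z\times D)\to K$ extends over $Z\times X$.
\end{itemize}
Then $\Omega\in AE(X)$.
\end{lem}

\begin{proof}
Fix a closed set $A\subset X$ and a mapping $g\colon A\to\Omega$. Let $E$ be
the Hausdorff space of all mappings $X\to K$ extending $g$, with the topology
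of pointwise convergence. Call $P\subset E$ {\it admissible} if $P$ is a
compactum and the evaluation $P\times X\to K$ is continuous. Put
\[ \cF(y)=\{P\subset E\mid P\text{ is admissible and }
   h(f^{-1}(y))\subset\Omega\text{ for all }h\in P\}. \]
We check the conditions of Theorem~\ref{thmsel}.

(a) A union of two compacta in $E$ is a compactum, and the evaluation is
continuous on it if it is continuous on each of the two closed pieces.

(b) For admissible $P$, the set $\{(h,x)\in P\times X\mid h(x)\notin\Omega\}$
is closed. So is its projection to $X$, and so is the image of this projection
under $f$. That image is $\{y\in Y\mid P\notin\cF(y)\}$.

(c) Given $P\in\cF(y)$, identify $P$ with a subset of $Q$ and let
$B=\pi^{-1}(P)$. Define a mapping $\psi\colon(B\times X)\cup(Z\times A)\to K$
by
\[ \psi(z,x)=\pi(z)(x)\ \text{ if } z\in B,\qquad
   \psi(z,x)=g(x)\ \text{ if } x\in A. \]
The part of its domain lying in $Z\times f^{-1}(y)$ is sent into $\Omega$.
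Extend $\psi$ over $Z\times f^{-1}(y)$ by (i), with values in $\Omega$ there,
and then over $Z\times X$ by (ii). Define $\rho\colon Z\to E$ by
$\rho(z)=\psi(z,\cdot)$ and put $\wh P=\rho(Z)$.

The mapping $\rho$ is continuous and equals $\pi$ on $B$, so $\wh P$ is a
compactum containing $P$. Since $Z$ is compact and $\wh P$ is Hausdorff, the
surjection $\rho\times\id\colon Z\times X\to\wh P\times X$ is closed, hence
quotient. Its composition with the evaluation is $\psi$, so the evaluation is
continuous on $\wh P\times X$. Thus $\wh P\in\cF(y)$. A mapping from a closed
subset of $Y$ to $P$ has a Tietze extension $\alpha\colon Y\to Q$. A lifting
$\wt\alpha\colon Y\to Z$ sends that subset into $B$, so
$\rho\circ\wt\alpha\colon Y\to\wh P$ is again an extension. Hence the pair
$P\subset\wh P$ is $Y$-connected.

Let $\varphi\colon Y\to E$ be given by Theorem~\ref{thmsel}, and set
$\wt g(x)=\varphi(f(x))(x)$. Near any point $x$, the mapping $\varphi\circ f$
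takes values in a single member of $\cF(f(x))$. Therefore $\wt g$ is continuous
and $\wt g(x)\in\Omega$. Finally, $\wt g|_A=g$ by the definition of $E$.
\end{proof}

\begin{thm}\label{thmHur}
Let $M$ be a finite $CW$-complex, $Y$ a paracompact $C$-space with
$\ed Y\le[M]$, and $f\colon X\to Y$ a closed surjection. Let $L$ be a
$CW$-complex such that $\ed(Z\times f^{-1}(y))\le[L]$ whenever $y\in Y$ and
$Z$ is a compactum with $\ed Z\le[M]$. Assume that $(*)$ holds for these
compacta. Then $\ed X\le[L]$.
\end{thm}

\begin{proof}
Take $Z$ from Lemma~\ref{lemZ}. Let $K$ be the cone over $L$, and let
$\Omega=L\times[0,1)$ be the complement of its vertex. Condition $(*)$ gives
(ii). It also makes $Z\times X$ normal, because $K$ is Hausdorff and has more
than one point. So $[0,1)\in AE(Z\times f^{-1}(y))$ by the Tietze theorem, and
(i) follows from the hypothesis on the fibers. By Lemma~\ref{lemmain}, $\Omega$
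is an absolute extensor for $X$, and so is its retract $L$.
\end{proof}

\section{The assumption on the cone}\label{S:cone}

The proof of Theorem~\ref{thmHur} is complete, and this section only settles
the role of $(*)$. Mr\'owka's space~\cite{Mr} shows that some assumption of
this kind is needed, even for locally compact Hausdorff $X$.

\begin{exam}\label{exam}
Let $\mathcal A$ be a maximal almost disjoint family of infinite subsets of
$\mathbb N=\{1,2,\dots\}$, of cardinality $\mathfrak c$. Let
$X=\mathbb N\cup\mathcal A$, where the points of $\mathbb N$ are isolated and
a basic neighborhood of $a\in\mathcal A$ consists of the point $a$ and a
cofinite subset of $a$. Define $f$ from $X$ onto the convergent sequence
$Y=\{0\}\cup\{1/n\mid n\in\mathbb N\}$ by $f(n)=1/n$ and $f(\mathcal A)=\{0\}$.
By maximality, a closed subset of $X$ either meets $\mathcal A$ or is finite,
so $f$ is closed. The fibers are discrete, so their products with compacta are
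metrizable. Hence all hypotheses of Theorem~\ref{thmHur} other than $(*)$ hold
for $M=L=[0,1]$. However, the closed discrete set $\mathcal A$ has
$2^{\mathfrak c}$ mappings to $L$, while the separable space $X$ has only
$\mathfrak c$. Thus $\ed X\le[L]$ fails.
\end{exam}

To weaken $(*)$ we replace the cone by a Banach space. We use the following
classical facts, in which $\tau$ is an infinite cardinal.

\begin{itemize}
\item[(F1)] If every discrete family of at most $\tau$ closed subsets of a
space $S$ has pairwise disjoint open neighborhoods, then every Banach space of
weight $\le\tau$ is an absolute extensor for $S$. For $\tau=\aleph_0$ the
condition amounts to normality. (This is Dowker's theorem; see \cite{Do},
\cite{AS}.)
\item[(F2)] If $B$ is closed in a compactum $Z$ and $K$ is a Banach space, then
Dugundji's formula~\cite{Du} gives a bounded linear extension operator
$e\colon C(B,K)\to C(Z,K)$.
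\item[(F3)] A $CW$-complex with at most $\tau$ cells is homotopy equivalent to
a simplicial complex with at most $\tau$ vertices
\cite[Theorem~2C.5 and its proof]{H}.
\item[(F4)] A union of open convex subsets of a Banach space is homotopy
equivalent to their nerve \cite[Corollary~4G.3]{H}.
\end{itemize}

\begin{thm}\label{thmsharp}
Under the hypotheses of Theorem~\ref{thmHur} other than $(*)$, we have
$\ed X\le[L]$ if and only if $L\in ANE(X)$.
\end{thm}

\begin{proof}
Necessity is trivial. For sufficiency we may assume that $L$ is not a point.
Let $\tau$ be the number of cells of $L$, or $\aleph_0$ if that number is
finite. Take a simplicial complex as in (F3), with vertex set $V$, and let
$K=c_0(V)$. To each simplex $s\subset V$ assign the open convex set
\[ O_s=\{\xi\in K\mid \xi(v)>\|\xi|_{V\setminus s}\|\text{ for all }v\in s\}. \]
The sets assigned to incomparable simplices are disjoint. Those assigned to a
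finite chain of simplices all contain the sum of their indicator functions.
So the nerve of $\{O_s\}$ is the barycentric subdivision of the complex, and by
(F4) the open set $\Omega=\bigcup_sO_s$ is homotopy equivalent to $L$.

\smallskip
{\it Claim.} If $L\in ANE(S)$, then Banach spaces of weight $\le\tau$ are
absolute extensors for $S$, and $L\in AE(S)$ if and only if $\Omega\in AE(S)$.

\smallskip
Granting the claim, take $Z$ from Lemma~\ref{lemZ}. The claim for
$S=Z\times f^{-1}(y)$ gives condition (i) of Lemma~\ref{lemmain}. To check (ii),
consider a mapping $\psi\colon(B\times X)\cup(Z\times D)\to K$. The Banach
space $C(Z,K)$ has weight $\le\tau$, so by the claim for $S=X$ the mapping
$x\mapsto\psi(\cdot,x)$ extends from $D$ to a mapping $u\colon X\to C(Z,K)$.
With $e$ as in (F2), the formula
\[ \wt\psi(\cdot,x)=u(x)+e\bigl(\psi(\cdot,x)|_B-u(x)|_B\bigr) \]
extends $\psi$ over $Z\times X$. Lemma~\ref{lemmain} now yields
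$\Omega\in AE(X)$, and the claim yields $L\in AE(X)$.

\smallskip
{\it Proof of the claim.} The space $S$ is normal, since $L$ is Hausdorff and
is not a point. Suppose that $\tau$ is uncountable, and pick one point in each
open cell of $L$. These $\tau$ points form a closed discrete subset of the
paracompact space $L$, so they have pairwise disjoint open neighborhoods. Given
a discrete family of at most $\tau$ closed subsets of $S$, send its members to
distinct chosen points and extend this mapping over an open set. The preimages
of the neighborhoods separate the family. Thus (F1) applies for every $\tau$
and proves the first assertion. In particular, $\Omega\in ANE(S)$.

Now let $L_1,L_2$ be the spaces $L,\Omega$ in either order, and suppose that
$L_2\in AE(S)$. Choose mappings $i\colon L_1\to L_2$ and $j\colon L_2\to L_1$,
and a homotopy $H$ from $\id_{L_1}$ to $j\circ i$. A mapping from a closed set
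$A\subset S$ to $L_1$ extends to a mapping $g\colon\overline W\to L_1$ for some
open $W\supset A$. Extend $i\circ g$ to $G\colon S\to L_2$, and take
$\lambda\colon S\to[0,1]$ equal to $0$ on $A$ and to $1$ off $W$. The formulas
$H(g(x),\lambda(x))$ on $\overline W$ and $j(G(x))$ on $S\setminus W$ agree on
the overlap, and they extend $g|_A$ over $S$. Hence $L_1\in AE(S)$.
\end{proof}

\end{document}
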